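\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}[Proposition]{Definition}

\title{Lifting expanding stationary measures by first returns}
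\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an expanding absolutely continuous ergodic
stationary measure of a randomly perturbed local diffeomorphism lifts to a
random Gibbs-Markov-Young structure on a ball, a result of Alves, Dias and
Vilarinho. The inducing time is a first return time in the natural extension,
and no transitivity is needed. We also show that one ball serves all small
noise levels when the map is transitive and the expansion is uniform in the
noise level. An example shows that this last assertion, which is part of the
original statement, fails without the uniformity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Gibbs-Markov-Young (GMY) structure} cuts a reference domain into pieces
that return onto the whole domain with expansion and bounded distortion. Since
the work of Young \cite{Y98,Y99}, these structures have been a standard way to
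study non-uniformly expanding systems. The \emph{liftability problem} asks which
invariant measures arise from one.

For deterministic maps, Alves, Dias and Luzzatto \cite{ADL13} proved that
absolutely continuous ergodic measures with only positive Lyapunov exponents
are liftable. Pinheiro \cite{P11} lifted general expanding measures by means of
nested sets, and Dobbs \cite{D12,D14} treated rational maps and interval maps.
For random maps, GMY structures have been used to study mixing rates and
stochastic stability; see \cite{AV13,BBM02,LTT25}. The random liftability problem
was taken up by Alves, Dias and Vilarinho \cite{ADV19}. Their proof decomposes
the measure under a power of the system and builds a partition inductively from
hyperbolic times. It relies on a summability estimate for auxiliary
``satellite'' sets from \cite{ADL13} and on induced measures constructed in
\cite{AV13}. A further counting argument makes the return time integrable.

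In Theorem~\ref{t.lift} we obtain the structure and the lift together, with
none of these steps. Call an inverse branch on a ball $\Delta$
\emph{admissible} if, at all multiples of a large time $N$, it contracts and
its image misses $\partial\Delta$. The inducing time of a point is the first
time at which it lies in the image of an admissible branch. This is also the
first return time, in the natural extension, to the set $G$ of orbits whose
whole past is admissible. Once $G$ is known to have positive measure,
Poincar\'e recurrence gives the partition, restriction to $G$ gives the lift,
and Kac's lemma gives the integrability. The complete proof occupies
Sections~\ref{s.past}--\ref{s.lift} and quotes only classical ergodic theorems.

Two points in the statements of \cite{ADV19} need correction. The first main
theorem there, read literally, provides a single ball for all small noise
levels, and the second calls the stationary measure unique. In the proof, the
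constants of \cite[Lemma~3.4]{ADV19} are found for one noise level and then,
from \cite[Proposition~3.6]{ADV19} on, used for all levels at once.
Theorem~\ref{t.uniform} shows that if those constants are indeed uniform, then
there is a single ball, and only one measure satisfies the uniform bound.
Theorem~\ref{t.example} shows that under the hypotheses of \cite{ADV19} alone
both assertions are false. So the ball in Theorem~\ref{t.lift} has to be allowed
to depend on the noise level.

The closest precedent for our method is the \emph{regularly returning cylinder}
of Dobbs \cite{D12}. The idea of inducing on a set of pasts whose inverse
branches avoid the boundary of the base is taken from there, and Dobbs
anticipated its use in higher dimensions. The Borel-Cantelli argument near the
boundary goes back to Ledrappier \cite{L81}, and good inverse branches of a high
iterate appear in Ma\~n\'e \cite{M85}. Our inducing times are coherent in the
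sense of Pinheiro \cite{P18}. The base in \cite{D12} is a pullback of a ball of
generic radius, and in the random case such a pullback would depend on the
realization. We keep the ball itself by looking only at multiples of $N$, and
we allow every radius by using the stationary density. We also put \emph{all}
admissible pasts in $G$, which makes the return time independent of the past.

Section~\ref{s.setting} contains the definitions and statements.
Section~\ref{s.past} prepares the ball, Section~\ref{s.gmy} constructs the
structure, and Section~\ref{s.lift} lifts the measure. The dependence on the
noise level is the subject of Sections~\ref{s.stab} and~\ref{s.example}.

\section{Setting and main results}\label{s.setting}

\subsection{Random perturbations}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of
dimension $d$ and with normalized volume $\leb$, and $f\colon M\to M$ is a $C^2$
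local diffeomorphism. (In \cite{ADV19} connectedness follows from the
transitivity of all iterates.) Let $T$ be a metric space and
$\Phi\colon t\mapsto f_t$ a continuous map from $T$ to $C^2(M,M)$ with
$f_{t^*}=f$. Let $(\theta_\ep)_{\ep>0}$ be Borel probability measures on $T$
whose supports shrink to $\{t^*\}$ as $\ep\to0$. By continuity there are
$\ep_0>0$ and $L\ge1$ such that
\begin{equation}\label{e.bound}
\|Df_t\|,\ \|(Df_t)^{-1}\|,\ \|D^2f_t\|\le L
\qquad\text{for all } t\in\supp\theta_\ep \text{ and } \ep<\ep_0 .
\end{equation}

Fix $\theta=\theta_\ep$ with $\ep<\ep_0$, and let $\NN=\{0,1,\dots\}$. For a
sequence $\w$ in $T^\NN$ or $T^\ZZ$, always with entries in $\supp\theta$, put
$f^n_\w=f_{\w_{n-1}}\circ\dots\circ f_{\w_0}$. The shift is denoted by $\sigma$.
Functions and sets defined on $T^\NN$ are also regarded as defined on $T^\ZZ$.
Each $f_\w^n$ is a covering map. By \eqref{e.bound}, the functions
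$\log|\det Df^n_\w|$ and $\log\|(Df_\w^n)^{-1}\|$ are Lipschitz, with constants
depending only on $M$, $L$ and $n$. Moreover $(f_t)_*\leb\le L^{2d}\leb$,
because $f_t$ has at most $L^d$ sheets.

A probability $\mu$ on $M$ is \emph{stationary} if
$\int(f_t)_*\mu\,d\theta(t)=\mu$. Equivalently, $\theta^\NN\times\mu$ is
invariant under $S(\w,x)=(\sigma\w,f_{\w_0}(x))$. It is \emph{ergodic} if
$\mu(A)\in\{0,1\}$ whenever $1_A(f_t(x))=1_A(x)$ for $\theta\times\mu$-a.e.\
$(t,x)$. Equivalently, $\theta^\NN\times\mu$ is ergodic for $S$; see \cite{O83}.
As in \cite{ADV19}, \emph{aces} stands for absolutely continuous, ergodic and
stationary, and $\mu$ is \emph{expanding} if all its Lyapunov exponents are
positive.

For ergodic $\mu$, the theorems of Kingman and Oseledets (see \cite{LQ95}) show
that the averages
$\frac1n\int\log\|(Df^n_\w)^{-1}\|\,d(\theta^\NN\times\mu)$ converge to their
infimum, which is minus the smallest exponent. Hence $\mu$ is expanding if and
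only if, for some $\ell\ge1$ and $c>0$,
\begin{equation}\label{e.exp}
\int\log\|Df^\ell_\w(x)^{-1}\|\,d(\theta^\NN\times\mu)\le -c .
\end{equation}
In that case \eqref{e.exp} holds for all large $\ell$.

\subsection{Random GMY structures and liftability}

The next two definitions are those of \cite{ADV19}. Balls are open geodesic
balls.

\begin{Definition}\label{d.gmy}
A \emph{random GMY structure} in a ball $\Delta$ consists of a measurable
inducing time $R(\w,x)=R_\w(x)\ge1$ on $T^\NN\times\Delta$ and constants
$\kappa<1$ and $K>0$ with the following property. For $\theta^\NN$-a.e.\ $\w$
there is a countable family $\cP_\w$ of disjoint open subsets of $\Delta$,
covering $\leb$-almost all of $\Delta$, such that for each $U\in\cP_\w$:
\begin{enumerate}
\item $R_\w$ is constant on $U$, and $F_\w=f_\w^{R_\w}$ is a $C^2$
diffeomorphism from $U$ onto $\Delta$;
\item $\|DF_\w(x)^{-1}\|<\kappa$ for $x\in U$;
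\item $\log|\det DF_\w(x)/\det DF_\w(y)|\le K\dist(F_\w(x),F_\w(y))$ for
$x,y\in U$.
\end{enumerate}
\end{Definition}

Such a structure defines, almost everywhere on $T^\ZZ\times\Delta$, the map
\[
\Theta(\w,x)=\big(\sigma^{R_\w(x)}\w,\,F_\w(x)\big).
\]

\begin{Definition}\label{d.lift}
A \emph{lift} of $\mu$ is a finite $\Theta$-invariant measure
$d\nu=d\nu_\w(x)\,d\theta^\ZZ(\w)$ on $T^\ZZ\times\Delta$, with $\nu_\w\ll\leb$
and $0<\int R\,d\nu<\infty$, such that $\mu$ is the normalization of
\begin{equation}\label{e.proj}
\int\sum_{j\ge0}(f^j_{\sigma^{-j}\w})_*
\big(\nu_{\sigma^{-j}\w}\,|\,\{R_{\sigma^{-j}\w}>j\}\big)\,d\theta^\ZZ(\w).
\end{equation}
\end{Definition}

Fibre by fibre, the $\Theta$-invariance says that
$\nu_\w=\sum_{n\ge1}(f^n_{\sigma^{-n}\w})_*
(\nu_{\sigma^{-n}\w}|\{R_{\sigma^{-n}\w}=n\})$ for a.e.\ $\w$.

\begin{maintheorem}\label{t.lift}
Let $f$ be a $C^2$ local diffeomorphism, $\ep<\ep_0$, and $\mu$ an expanding
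aces measure for $(\Phi,\theta_\ep)$. Then $(\Phi,\theta_\ep)$ induces a random
GMY structure in some ball $\Delta$, and $\mu$ has a lift $\nu$ to this
structure. The densities $d\nu_\w/d\leb$ are uniformly bounded, and $R$ is also
integrable with respect to $\theta_\ep^\NN\times\leb$.
\end{maintheorem}

\subsection{Dependence on the noise level}

Transitivity matters only when different measures are compared.

\begin{maintheorem}\label{t.uniform}
Let $f$ be topologically transitive, and fix $\ell\ge1$ and $c>0$. There is a
ball $\Delta$ such that, for all small $\ep$, at most one aces measure of
$(\Phi,\theta_\ep)$ satisfies \eqref{e.exp} with these constants, and the
conclusions of Theorem~\ref{t.lift} hold for that measure in $\Delta$.
\end{maintheorem}

Uniform constants are automatic in the stochastically stable situation
considered in~\cite{ADV19}.

\begin{maincorollary}\label{c.stable}
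Suppose that all weak$^*$ accumulation points of aces measures, as $\ep\to0$,
lie in the convex hull of finitely many expanding ergodic $f$-invariant
probabilities. Then for small $\ep$ every aces measure is expanding and
liftable. If $f$ is also transitive, then for small $\ep$ there is at most one
aces measure, and the ball can be taken independent of $\ep$.
\end{maincorollary}

In general the uniformity cannot be dropped.

\begin{maintheorem}\label{t.example}
There are a smooth local diffeomorphism $f$ of $\TT^2$ with all iterates
transitive, and random perturbations $(\Phi,(\theta_\ep)_{\ep>0})$ of $f$, such
that:
\begin{enumerate}
\item each $(\Phi,\theta_\ep)$ has two distinct expanding aces measures;
\item for every ball $\Delta$, if $\ep$ is small enough then
$(\Phi,\theta_\ep)$ induces no random GMY structure in $\Delta$.
\end{enumerate}
\end{maintheorem}

\section{Contraction along random pasts}\label{s.past}

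In Sections~\ref{s.past}--\ref{s.lift} we fix $\theta=\theta_\ep$ and an aces
measure $\mu$ with density $h$. In this section we find a ball whose pullbacks
shrink exponentially, and we show that they eventually miss its boundary.

\subsection{The natural extension}

The parameter enters only through $f_t$, so we may assume that $T$ is the Polish
space $C^2(M,M)$. Let $X$ be the space of two-sided random orbits
\[
z=\big(\w,(x_n)_{n\in\ZZ}\big),\qquad \w\in T^\ZZ,\quad x_{n+1}=f_{\w_n}(x_n),
\]
and let $\tau\colon X\to X$ be the shift. There is a unique probability $\PP$ on
$X$ such that
\begin{equation}\label{e.law}
\big((\w_j)_{j\ge n},\,x_n\big)\ \text{ has law }\ \theta^\NN\times\mu
\quad\text{for every } n\in\ZZ .
\end{equation}
The system $(\tau,\PP)$ is the natural extension of $(S,\theta^\NN\times\mu)$,
so it is invertible and ergodic.

Until Section~\ref{s.example}, all balls have radius smaller than the convexity
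radius of $M$. They are therefore convex and simply connected, with smooth
boundary. Given a ball $\Delta$ and an orbit $z$ with $x_0\in\Delta$, let
\[
\phi^z_k\colon\Delta\to M\qquad(k\ge0)
\]
be the inverse branch of the covering $f^k_{\sigma^{-k}\w}$ that sends $x_0$ to
$x_{-k}$.

\begin{Definition}
An orbit $z$ \emph{contracts} $\Delta$ if $x_0\in\Delta$ and there are $C\ge1$
and $\lambda<1$ such that $\|D\phi^z_k\|\le C\lambda^k$ on $\Delta$ for all $k$.
The ball $\Delta$ is \emph{unstable} if the orbits that contract it form a set
of positive $\PP$-measure.
\end{Definition}

\subsection{Expanding measures have unstable balls}

The following is an elementary case of Pesin's unstable manifold theorem.

\begin{Lemma}\label{l.unstable}
If \eqref{e.exp} holds, there is an unstable ball whose radius $\delta$ depends
only on $M$, $L$, $\ell$ and $c$.
\end{Lemma}

\begin{proof}
Choose $\delta$ so that every function $\log\|(Df_\w^\ell)^{-1}\|$ oscillates by
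at most $c/4$ on sets of diameter at most $2\delta L^\ell$. Put
$\psi(z)=\log\|Df^\ell_{\sigma^{-\ell}\w}(x_{-\ell})^{-1}\|$. Since
$\int(\psi+c/2)\,d\PP<0$, the maximal ergodic theorem for $\tau^{-\ell}$ gives a
set of positive measure on which
\[
\sum_{i=0}^{n-1}\psi(\tau^{-i\ell}z)\le-cn/2\qquad\text{for all } n\ge1 .
\]
Some ball $\Delta$ of radius $\delta$ contains $x_0$ for a positive measure
subset of these orbits.

For such $z$ we claim that $\|D\phi^z_{n\ell}\|\le e^{-cn/4}$ on $\Delta$. This
is trivial for $n=0$. If it holds for all indices below $n$, then the sets
$\phi^z_{i\ell}(\Delta)\ni x_{-i\ell}$, for $1\le i\le n$, have diameter at most
$2\delta L^\ell$. The chain rule then gives
\[
\log\|D\phi^z_{n\ell}\|\le\sum_{i=0}^{n-1}\big(\psi(\tau^{-i\ell}z)+c/4\big)
\le-cn/4 .
\]
The times between multiples of $\ell$ cost at most a factor $L^\ell$, so $z$
contracts $\Delta$.
\end{proof}

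\subsection{Avoiding the boundary}

\begin{Lemma}\label{l.boundary}
Let $\Delta$ be any ball. For almost every $z$ that contracts $\Delta$, we have
$\phi^z_k(\Delta)\cap\partial\Delta=\emptyset$ for all large $k$.
\end{Lemma}

\begin{proof}
We first show, by a standard tempering argument, that $h$ grows subexponentially
along almost every past. The function $u(z)=\log h(x_0)$ is finite almost
everywhere, and
\[
\int e^{u\circ\tau-u}\,d\PP=\int\!\!\int_{\{h>0\}}h\circ f_t\,d\leb\,d\theta(t)
\le L^{2d}.
\]
So $u\circ\tau-u$ has integrable positive part. By Birkhoff's theorem for
$\tau^{-1}$, the averages $(u-u\circ\tau^{-k})/k$ converge almost everywhere in
$[-\infty,\infty)$. They tend to $0$ in probability, because $u\circ\tau^{-k}$
has the same law as $u$. Hence $\frac1k\log h(x_{-k})\to0$ almost everywhere.

Now fix a rational $\gamma\in(0,1)$. The $s$-neighbourhood of $\partial\Delta$
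has volume $O(s)$, so
\[
\PP\big\{\dist(x_{-k},\partial\Delta)\le\gamma^k
\ \text{ and }\ h(x_{-k})\le\gamma^{-k/2}\big\}=O(\gamma^{k/2}).
\]
By the Borel-Cantelli lemma and the previous paragraph, almost surely
$\dist(x_{-k},\partial\Delta)>\gamma^k$ for all large $k$. If $z$ contracts
$\Delta$ at rate $\lambda$, take $\gamma>\lambda$. The set $\phi_k^z(\Delta)$
contains $x_{-k}$ and has diameter less than $\gamma^k$ for large $k$, so it
misses $\partial\Delta$.
\end{proof}

\section{Contraction implies GMY}\label{s.gmy}

Lemma~\ref{l.unstable} reduces Theorem~\ref{t.lift} to the following statement,
which we prove in this section and the next.

\begin{Proposition}\label{p.main}
The conclusions of Theorem~\ref{t.lift} hold in every unstable ball $\Delta$.
\end{Proposition}

\subsection{Admissible branches}

Fix an unstable ball $\Delta$. By Lemma~\ref{l.boundary}, for almost every $z$
that contracts $\Delta$, every sufficiently large $N$ satisfies
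\begin{equation}\label{e.G}
\|D\phi^z_{jN}\|\le2^{-j}\ \text{ on }\Delta
\quad\text{and}\quad
\phi^z_{jN}(\Delta)\cap\partial\Delta=\emptyset,
\qquad\text{for all } j\ge1 .
\end{equation}
We can therefore fix $N$ so that the set
\[
G=\{z\in X:\ x_0\in\Delta\text{ and \eqref{e.G} holds}\}
\]
has positive measure.

A \emph{branch of order $n\ge1$ at $\w$} is a continuous map
$\phi\colon\Delta\to M$ with $f_\w^{nN}\circ\phi=\mathrm{id}$. By uniqueness of
lifts, distinct branches of the same order at $\w$ have disjoint images. The
\emph{tails} of $\phi$ are the branches
$\phi^{(j)}=f_\w^{(n-j)N}\circ\phi$, of order $j$, for $1\le j\le n$. We call
$\phi$ \emph{admissible} if
\[
\|D\phi^{(j)}\|\le2^{-j}\ \text{ on }\Delta
\quad\text{and}\quad
\phi^{(j)}(\Delta)\cap\partial\Delta=\emptyset,
\qquad\text{for } 1\le j\le n .
\]
Let $\cA_n(\w)$ be the finite set of admissible branches of order $n$ at $\w$.
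It depends only on $\w_0,\dots,\w_{nN-1}$. An orbit $z$ with $x_0\in\Delta$
lies in $G$ exactly when all the branches $\phi^z_{nN}$ are admissible.

Branches vary continuously with $\w$, and admissibility can be tested on a
sequence of compact sets exhausting $\Delta$. Thus all the sets and functions
considered here are measurable.

\begin{Lemma}\label{l.adm}
There is $K>0$ such that the following hold for every $\phi\in\cA_n(\w)$.
\begin{enumerate}
\item If $\phi(\Delta)$ meets $\Delta$, then $\phi(\Delta)\subset\Delta$.
\item The tails of $\phi$ are admissible. If $\psi\in\cA_{k}(\sigma^{nN}\w)$ and
$\psi(\Delta)\subset\Delta$, then $\phi\circ\psi\in\cA_{n+k}(\w)$.
\item The function $\log|\det D\phi|$ is $K$-Lipschitz on $\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The set $\phi(\Delta)$ is connected and misses $\partial\Delta$.

(2) The first claim is immediate. The tails of $\phi\circ\psi$ are those of
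$\psi$ and the maps $\phi^{(j)}\circ\psi$. Each of the latter has derivative of
norm at most $2^{-j-k}$ and image inside $\phi^{(j)}(\Delta)$.

(3) Let $K$ be a common Lipschitz constant of the functions
$\log|\det Df^N_\w|$. In the sum
\[
\log|\det D\phi|=-\sum_{j=1}^n\log\big|\det Df^N_{\sigma^{(n-j)N}\w}\big|
\circ\phi^{(j)},
\]
the $j$th term is $2^{-j}K$-Lipschitz.
\end{proof}

\subsection{The partition}

For $\w\in T^\NN$ and $x\in\Delta$ define, with $\min\emptyset=\infty$,
\[
R_\w(x)=N\cdot\min\{n\ge1:\ x\in\phi(\Delta)\text{ for some }\phi\in\cA_n(\w)\}.
\]
Let $\cP_\w$ be the family of images $\phi(\Delta)$ that realize this minimum
for some $x\in\Delta$.

\begin{Lemma}\label{l.partition}
Let $x\in\Delta$ lie in $U=\phi(\Delta)$, where $\phi\in\cA_n(\w)$ and
$R_\w(x)=nN$. Then $U\subset\Delta$ and $R_\w=nN$ on all of $U$.
\end{Lemma}

\begin{proof}
The inclusion is Lemma~\ref{l.adm}(1), and clearly $R_\w\le nN$ on $U$. Suppose
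that some $y\in U$ lies in $\phi'(\Delta)$, with $\phi'\in\cA_k(\w)$ and $k<n$.
The image of the tail $\psi=f_\w^{kN}\circ\phi$ contains $f_\w^{kN}(y)\in\Delta$,
so $\psi(\Delta)\subset\Delta$. Then $\phi'\circ\psi$ and $\phi$ are branches of
order $n$ at $\w$ whose images contain $y$, so they are equal. It follows that
$x\in\phi'(\Delta)$, which contradicts the minimality of $n$.
\end{proof}

Thus $\cP_\w$ is a countable partition of $\{R_\w<\infty\}$ into open sets. On
each of them $F_\w$ is the inverse of an admissible branch. So items (1)--(3) of
Definition~\ref{d.gmy} hold, with $\kappa=2/3$ and the constant $K$ of
Lemma~\ref{l.adm}. It remains to prove that $R$ is finite almost everywhere.

\subsection{The inducing time is a first return time}

\begin{Lemma}\label{l.return}
For $z\in G$ we have $R_\w(x_0)=N\cdot\min\{n\ge1:\ \tau^{nN}z\in G\}$.
\end{Lemma}

\begin{proof}
We show that $\tau^{nN}z\in G$ if and only if $x_0$ lies in the image of an
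element of $\cA_n(\w)$. Each condition implies $x_{nN}\in\Delta$, so assume this.
Let $\phi$ be the branch of order $n$ at $\w$ with $\phi(x_{nN})=x_0$. The second
condition says that $\phi$ is admissible.

If $\tau^{nN}z\in G$, then $\phi$ is admissible, being one of the branches along
the past of $\tau^{nN}z$. Conversely, let $\phi$ be admissible. Then
$\phi(\Delta)\subset\Delta$, because $x_0\in\Delta$. At the multiples of $N$, the
branches along the past of $\tau^{nN}z$ are the tails of $\phi$ and the maps
$\phi^z_{jN}\circ\phi$. All are admissible by Lemma~\ref{l.adm}(2), so
$\tau^{nN}z\in G$.
\end{proof}

\subsection{The partition has full measure}

Let $m$ be the normalized restriction of $\leb$ to $\Delta$, and define a measure
on $T^\ZZ\times\Delta$ by
\[
\nu=\pi_*(\PP|G),\qquad \pi(z)=(\w,x_0).
\]
This will be the lift of $\mu$.

\begin{Lemma}\label{l.density}
Let $D=e^{K\diam\Delta}$. Then $\nu\le D\,\theta^\ZZ\times m$, and
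\begin{equation}\label{e.lower}
\nu(W)\ge D^{-1}\,\PP(G)\,(\theta^\NN\times m)(W)
\qquad\text{for all measurable } W\subset T^\NN\times\Delta .
\end{equation}
\end{Lemma}

\begin{proof}
Let $G_n$ be the set of orbits with $x_0\in\Delta$ and $\phi^z_{nN}$ admissible,
so that $G_n$ decreases to $G$. Let $E\subset\Delta$ be a Borel set, and let
$A\subset T^\ZZ$ depend on finitely many coordinates. For large $n$,
\eqref{e.law} at time $-nN$ gives
\begin{equation}\label{e.formula}
\PP\big(G_n\cap\pi^{-1}(A\times E)\big)
=\int_A\ \sum_{\phi\in\cA_n(\sigma^{-nN}\w)}\ \int_{\phi(E)}h\,d\leb\
d\theta^\ZZ(\w).
\end{equation}
For fixed $\w$, the sets $\phi(\Delta)$ in this sum are disjoint and have
diameter at most $2^{-n}\diam\Delta$. Replace $h$ on each of them by its mean
value there. The $L^1$ error tends to $0$ as $n\to\infty$, uniformly in $\w$.
Indeed, this is clear for continuous functions, which are dense in $L^1$, and
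averaging does not increase the $L^1$ norm. After the replacement the sum becomes
\[
\sum_\phi\mu(\phi(\Delta))\,\frac{\leb(\phi(E))}{\leb(\phi(\Delta))}.
\]
By Lemma~\ref{l.adm}(3), each quotient lies between $D^{-1}m(E)$ and $D\,m(E)$.
Comparing with \eqref{e.formula} for $E=\Delta$ and letting $n\to\infty$, we get
\[
D^{-1}\nu(A\times\Delta)\,m(E)\le\nu(A\times E)\le D\,\nu(A\times\Delta)\,m(E).
\]

We always have $\nu(A\times\Delta)\le\theta^\ZZ(A)$. The sum in
\eqref{e.formula} depends only on the negative coordinates of $\w$. So if $A$
depends only on non-negative coordinates, then
$\nu(A\times\Delta)=\PP(G)\,\theta^\NN(A)$. This proves both inequalities of the
lemma for rectangles. They extend to finite disjoint unions of rectangles, and
then to all measurable sets by the monotone class theorem.
\end{proof}

By Lemma~\ref{l.return} and Poincar\'e recurrence for $\tau^N$, the set
$\{R=\infty\}$ is $\nu$-null. By \eqref{e.lower} it is
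$\theta^\NN\times m$-null. Hence $\cP_\w$ covers almost all of $\Delta$ for
almost every $\w$, and we have a random GMY structure in $\Delta$.

\section{Liftability}\label{s.lift}

We finish the proof of Proposition~\ref{p.main} by checking
Definition~\ref{d.lift} for $\nu$. The upper bound in Lemma~\ref{l.density}
shows that $d\nu=d\nu_\w\,d\theta^\ZZ$ with $\nu_\w\le D\,m$.

Regard $R$ as a function on $G$ through $\pi$. By Lemma~\ref{l.return}, the map
$\tau^R\colon G\to G$ is the first return map of $\tau^N$, and $R/N$ is the
return time. A first return map preserves the restricted measure, and
$\pi\circ\tau^R=\Theta\circ\pi$. Hence $\nu$ is $\Theta$-invariant. By Kac's
lemma, the integral of a first return time is at most $1$, so
\[
0<\int R\,d\nu=\int_G R\,d\PP\le N .
\]
By \eqref{e.lower}, $R$ is integrable for $\theta^\NN\times m$ as well.

Finally, consider the measure
\[
Q=\sum_{j\ge0}\tau^j_*\big(\PP\,|\,G\cap\{R>j\}\big),
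\]
whose total mass is $\int R\,d\nu$. It is $\tau$-invariant, since
\[
\tau_*Q-Q=\sum_{j\ge1}\tau^j_*\big(\PP\,|\,G\cap\{R=j\}\big)-\PP|G
=(\tau^R)_*(\PP|G)-\PP|G=0 .
\]
As $Q\ll\PP$ and $\PP$ is ergodic, $Q=(\int R\,d\nu)\,\PP$. Taking the law of
$x_0$ on both sides gives
\[
\sum_{j\ge0}\int(f^j_\w)_*\big(\nu_\w\,|\,\{R_\w>j\}\big)\,d\theta^\ZZ(\w)
=\Big(\int R\,d\nu\Big)\,\mu .
\]
The left-hand side is \eqref{e.proj}, because $\theta^\ZZ$ is shift invariant.
This proves Proposition~\ref{p.main} and Theorem~\ref{t.lift}. \qed

\section{Stability of the inducing domain}\label{s.stab}

Since Proposition~\ref{p.main} applies to every unstable ball, it suffices to
find one ball that is unstable for all the measures in question.

\begin{proof}[Proof of Theorem~\ref{t.uniform}]
Let $\delta$ be given by Lemma~\ref{l.unstable}; it does not depend on $\ep$. By
transitivity there is a $\delta/2$-dense piece of orbit $y_0,\dots,y_n$ of $f$.
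Let $\Delta$ be a ball centred at $y_n$ with $L^n\diam\Delta<\delta/2$. Take
$\ep$ so small that $f_\w^{n-i}(y_i)\in\Delta$ for all $0\le i\le n$ and all
$\w\in(\supp\theta_\ep)^\NN$.

Let $\mu$ be an aces measure satisfying \eqref{e.exp}, and let $B$ be an unstable
ball of radius $\delta$ for $\mu$. Choose $y_i$ within $\delta/2$ of the centre
of $B$, and put $j=n-i$. Let $\psi_\w\colon\Delta\to M$ be the inverse branch of
$f_\w^j$ whose image contains $y_i$. That image is open and has diameter less
than $\delta/2$, so it is contained in $B$.

Apply Section~\ref{s.gmy} to $B$. By \eqref{e.lower}, a positive measure set of
orbits $z\in G$ have $x_0\in\psi_\w(\Delta)$. Such an orbit contracts $B$, by
\eqref{e.G} and \eqref{e.bound}. The branches on $\Delta$ along the past of
$\tau^jz$ are, from time $j$ on, the maps $\phi^z_k\circ\psi_\w$. So $\tau^jz$
contracts $\Delta$. Thus $\Delta$ is unstable for $\mu$, and
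Proposition~\ref{p.main} applies.

Now use \eqref{e.lower} for $\Delta$. Since $\nu(T^\ZZ\times E)\le\mu(E)$, it
gives $\leb|\Delta\ll\mu$. Distinct ergodic stationary measures are mutually
singular, so there is at most one such $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.stable}]
Choose $\ell$ and $c>0$ such that $\log\|(Df^\ell)^{-1}\|$ has integral at most
$-2c$ for each of the finitely many measures, and hence on their convex hull.
This function is continuous, and it is the uniform limit of
$\log\|(Df_\w^\ell)^{-1}\|$ as $\ep\to0$. If aces measures violated
\eqref{e.exp} for arbitrarily small $\ep$, then a weak$^*$ accumulation point
would give an integral at least $-c$, which is impossible. So for small $\ep$ all
aces measures satisfy \eqref{e.exp}, and Theorems~\ref{t.lift}
and~\ref{t.uniform} apply.
\end{proof}

\section{An example with no common inducing domain}\label{s.example}

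Here we prove Theorem~\ref{t.example}. We confine the random orbits to thin
strips, and inside them we make the neutral exponent positive by lowering the
top one. The second step is the mechanism of Shub and Wilkinson \cite{SW00}, in
the form based on Jensen's inequality due to Baraviera and Bonatti \cite{BB03}.

\subsection{The perturbation}

Let $f(x,y)=(3x,\,y+\alpha)$ on $\TT^2$, with $\alpha$ irrational. Every iterate
of $f$ is transitive, as the product of a mixing map and a minimal rotation. Take
$T=C^2(\TT^2,\TT^2)$ and let $\Phi$ be the identity.

Given $\ep$, choose $p/q$ in lowest terms with $|p/q-\alpha|<\ep$, and put
$P(x,y)=(3x,\,y+p/q)$. Let $g=(g_1,g_2)$ be the time-$s$ map of the divergence
free vector field
\[
\big(q\sin2\pi x\,\cos2\pi qy,\ -\cos2\pi x\,\sin2\pi qy\big).
\]
Take $s>0$ so small that $P\circ g$ is $\ep$-close to $P$ in $C^2$ and the
entries of $Dg-I$ are at most $1/4$ in absolute value.

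Each of the open sets $V^\pm=\{\pm\sin2\pi qy>0\}$ consists of $q$ horizontal
strips. These are preserved by $g$ and cyclically permuted by $P$. Both maps
preserve the probabilities $\mu^\pm=2\leb|V^\pm$.

Write $a=\partial_xg_1$ and $b=\partial_yg_1$. We have $\int a\,d\leb=1$ and
$a(0,0)=e^{2\pi qs}\ne1$. Jensen's inequality and the bound $a\ge3/4$ give
\[
\beta:=-\int\log a\,d\leb\in(0,1).
\]
The flow commutes with $(x,y)\mapsto(x,-y)$, which exchanges $V^+$ and $V^-$, so
also $\int\log a\,d\mu^\pm=-\beta$. Set
\[
\theta_\ep=(1-\beta)\,\delta_P+\beta\,\delta_{P\circ g}.
\]
The supports shrink to $\{f\}$, and $\mu^\pm$ are absolutely continuous and
stationary.

\subsection{Ergodicity}

Consider an indicator function that is $\mu^\pm$-almost invariant under $P$ and
$P\circ g$, and hence under $g$. Since $P^q(x,y)=(3^qx,y)$, it agrees almost
everywhere on $V^\pm$ with a function $\chi(y)$.

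Let $y_0$ be the height of a point of $V^\pm$. The circles $x=0$ and $x=1/2$ are
invariant under the flow, which moves $(0,y_0)$ and $(1/2,y_0)$ in opposite
directions. So $\partial_xg_2(x_0,y_0)\ne0$ for some $x_0$, and
$(x,y)\mapsto(g_2(x,y),y)$ is a local diffeomorphism at $(x_0,y_0)$. From
$\chi(g_2(x,y))=\chi(y)$ and Fubini's theorem, $\chi$ is almost everywhere
constant near $y_0$. It is therefore almost everywhere constant on each strip
and, by invariance under $P$, on $V^\pm$. Thus $\mu^\pm$ are ergodic.

\subsection{Expansion}

For $|u|\le1$, the vector $Dg\,(1,u)$ has first component $a+bu\ge1/2$ and second
component at most $3/2$ in absolute value. The matrix $DP$ divides slopes by $3$.
So $DP$ and $D(P\circ g)$ both preserve the cone $\{|v_2|\le v_1\}$.

Let $(\w,w)$ have law $\theta_\ep^\NN\times\mu^\pm$, and write
\[
w_n=f^n_\w(w),\qquad Df_\w^n(w)(1,0)=r_n\,(1,u_n).
\]
Then $w_n$ has law $\mu^\pm$, and $\w_n$ is independent of $(w_n,u_n)$. We have
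$u_0=0$ and $\EE|u_{n+1}|\le\frac13\EE|u_n|+\beta$, so $\EE|u_n|\le3\beta/2$.
Using $\log(a+bu)\le\log a+|u|/3$, we find
\[
\EE\log\frac{r_{n+1}}{r_n}
=\log3+\beta\,\EE\log\big(a(w_n)+b(w_n)u_n\big)\le\log3-\frac{\beta^2}2 .
\]

The images of $(1,1)$ and $(1,-1)$ under $Df^n_\w$ lie in the cone, and their
first components add up to $2r_n$. Hence $\|Df^n_\w\|\le2r_n$. In dimension two,
$\det Df^n_\w=3^n$ implies $\|(Df^n_\w)^{-1}\|=3^{-n}\|Df_\w^n\|$. Therefore
\[
\EE\log\|(Df^n_\w)^{-1}\|\le\log2-n\beta^2/2 ,
\]
which is negative for large $n$. So $\mu^+$ and $\mu^-$ are expanding, and item
(1) of Theorem~\ref{t.example} is proved.

\subsection{No fixed ball carries a structure}

Let $\Delta$ be any ball, of radius $r$. The strips have width $1/(2q)$, and
$q\to\infty$ as $\ep\to0$. So for small $\ep$ the ball meets both $V^+$ and
$V^-$.

Suppose that it carries a random GMY structure, and fix $\w$ all of whose shifts
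satisfy Definition~\ref{d.gmy}. Preimages of null sets under local
diffeomorphisms are null, so some point $w\in\Delta\cap V^+$ makes infinitely
many returns. Composing the inverse branches of its first $n$ returns, we obtain
a neighbourhood of $w$ of diameter at most $2r\kappa^n$ that some $f^k_\w$ maps
onto $\Delta$. For large $n$ this neighbourhood lies in $V^+$, which is forward
invariant. Hence $\Delta\subset V^+$, a contradiction. This proves item (2).
\qed

\end{document}
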